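\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\la}{\lambda}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\title[Distinct parts of Plancherel random partitions: a short proof]
{Distinct parts of Plancherel random partitions: a short proof of the complete asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xiong determined, to all orders, the asymptotic expansion of the expected number of distinct parts of a Plancherel random partition, and more generally of the expected number of boxes with hook length $h$. They obtained its shape from the Birkhoff--Trjitzinsky theorem and its three connection constants by three separate methods. We give a short proof that treats all $h$ at once. We write the solutions of their recurrence as residue sums of one quotient of gamma functions. The decomposition of the expectation into these solutions is then the identity $\sin^2=1-\cos^2$, and the constants come from two poles and one saddle point. The proof also gives every non-oscillatory term in closed form.
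\end{abstract}

\maketitle

\section{Introduction}

The Plancherel measure assigns to a partition $\la$ of $n$ the probability $f_\la^2/n!$, where $f_\la$ counts the standard Young tableaux of shape $\la$. On the scale $\sqrt n$, the diagram of $\la$ follows the limit shape of Logan--Shepp and Vershik--Kerov \cite{LS,VK}. We are concerned with a finer statistic, the number of boxes with a prescribed hook length $h$. For $h=1$ these boxes are the corners of the diagram, and there is one for each distinct part of $\la$.

Throughout, $h\ge1$ is a fixed integer, and all constants may depend on it. We write $h_\square$ for the hook length of a box $\square$, and put
$$
F_n:=\frac1{n!}\sum_{|\la|=n}f_\la^2\;\#\{\square\in\la:\ h_\square=h\}.
$$

\subsection{Boxes with a given hook length.}
Bufetov \cite[Lemma~2.1]{Bufetov} proved a law of large numbers for this statistic, with the constant $\frac{32h^2}{(4h^2-1)\pi^2}$ on the scale $\sqrt n$. Han and Xiong \cite{HX} recently found an exact formula for $F_n$, a linear recurrence, and the complete asymptotic expansion, which is their main result.

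Their proof has five stages. The Birkhoff--Trjitzinsky theorem provides solutions of the recurrence with prescribed expansions. The first connection constant is found from a limit theorem for Laguerre polynomials. The second is found from a Mellin transform and an Abelian comparison. The third is found by Poissonization and a Fourier cutoff. Finally, binomial thinning and Euler--Maclaurin summation carry the result from $h=1$ to general $h$.

\subsection{Rice's integral.}
The work closest to our method is that of Schachinger \cite{Sch}. He expressed several Plancherel averages as alternating binomial sums. To the expected sum of the hook lengths he applied Rice's integral \cite{FS}, and obtained an expansion up to $\Oh(n^{-9/4})$. There the residues give the non-oscillatory terms, and the remaining contour integral gives a term in $n^{-7/4}\cos(8\sqrt n+\frac\pi4)$.

We start from a Rice integrand too, but we split it \emph{before} moving any contour. It is a quotient of gamma functions multiplied by
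\begin{equation}\label{eq:split}
\frac{\sin^3\pi s}{\cos^2\pi s}=\frac{\sin\pi s}{\cos^2\pi s}-\frac{e^{i\pi s}}{2i}+\frac{e^{-i\pi s}}{2i}.
\end{equation}
Each term on the right gives an exact solution of the recurrence, so no existence theorem is needed. Each term also has a simple contour of its own. The first decays on vertical lines, so a trivial estimate gives its expansion to all orders. The other two are entire, so the contour can be moved to a saddle point without meeting a pole. Producing solutions by inserting periodic factors in a Mellin--Barnes integral is a classical device from the theory of Meijer's $G$-function; see \cite{Luke}, and \cite{Wimp} for recurrences of hypergeometric type.

\subsection{Main results.}
For a sequence $y$, let
$$
(\Delta y)(n)=y(n+1)-y(n),\qquad(\theta y)(n)=n\bigl(y(n)-y(n-1)\bigr),
$$
and define
$$
\cR=\Delta\theta^2(\theta^2-h^2)+4\theta(4\theta^2-1),\qquad
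\cL=\Delta\theta^2(\theta+1)+4(4\theta^2-1).
$$
When written out, the equations $-(\cR y)(n+4)=0$ and $-(\cL y)(n+3)=0$ are the homogeneous recurrences of orders $5$ and $4$ in \cite[Section~3.3]{HX}. The sign $\sim$ before a series denotes an asymptotic expansion to all orders, and $\gamma$ is Euler's constant.

\begin{mainthm}[Han--Xiong \cite{HX}]\label{mth:main}
\textup{(a)} The recurrence $\cR y=0$ has real solutions $S_1,S_2$ and a complex solution $Y$ with expansions of the form
\begin{align*}
S_1(n)&\sim\sqrt n+b_1\frac{\log n}{\sqrt n}+\sum_{m\ge2}(a_m+b_m\log n)\,n^{1/2-m},\\
S_2(n)&\sim n^{-1/2}\Bigl(1+\sum_{m\ge1}a'_m\,n^{-m}\Bigr),\\
Y(n)&\sim e^{8i\sqrt n}\,n^{-7/4}\Bigl(1+\sum_{m\ge1}y_m\,n^{-m/2}\Bigr).
\end{align*}
For large $n$ these solutions are determined by their expansions. If $h=1$, they also satisfy $\cL y=0$. There are real constants $K_1,K_2$ and a complex constant $K_3$ such that, for all $n\ge0$,
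\begin{equation}\label{eq:main}
F_n=K_1S_1(n)+K_2S_2(n)-\frac h2+K_3Y(n)+\bar K_3\bar Y(n).
\end{equation}

\textup{(b)} We have $b_1=(4h^2-1)/2^8$ and
\begin{gather*}
K_1=\frac{32h^2}{(4h^2-1)\pi^2},\qquad
K_3=(-1)^h\,\frac{h^2e^{8+i\pi/4}}{1024\,\pi^{3/2}},\\
K_2=\frac{h^2}{\pi^2}\Bigl(\frac4{4h^2-1}+\frac{2\gamma+12\log2+3}{8}-\frac12\sum_{j=1}^h\frac1{2j-1}\Bigr).
\end{gather*}
\end{mainthm}

The case $h=1$ is the main theorem of \cite{HX}, and the general case is the extension to every hook length given there. We prove part~(a) in Section~\ref{ssec:parta} and part~(b) in Section~\ref{ssec:partb}. In Section~\ref{ssec:formal} we check that the three series are the formal solutions used in \cite{HX}.

In \cite{HX} the coefficients of these series are computed recursively. Our proof gives the non-oscillatory ones explicitly. Let $\psi=\Gamma'/\Gamma$ and $(a)_j=a(a+1)\cdots(a+j-1)$. For $j\ge0$ put
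\begin{align*}
\beta_j&=\Bigl(-\frac1{16}\Bigr)^j\,\frac{(\frac12)_j^2\,(\frac12+h)_j\,(\frac12-h)_j}{(2j+1)\,j!\,(j+1)!},\\
\delta_j&=4\log2+\frac2{2j+1}+\psi(j+1)+\psi(j+2)-2\psi(j+\tfrac12)-\psi(j+\tfrac12+h)-\psi(j+\tfrac12-h).
\end{align*}

\begin{mainthm}[Closed form]\label{mth:closed}
For every integer $J\ge0$,
\begin{align*}
F_n={}&K_1\frac{n!}{\Gamma(n+\frac12)}-\frac h2
+\frac{h^2}{8\pi^2}\sum_{j=0}^{J-1}\frac{\beta_j\,n!}{\Gamma(n+j+\frac32)}\bigl(\psi(n+j+\tfrac32)+\delta_j\bigr)\\
&+2\Re\bigl(K_3Y(n)\bigr)+\Oh\bigl(n^{-J-1/2}\log n\bigr).
\end{align*}
\end{mainthm}

Theorem~\ref{mth:closed} is proved together with Theorem~\ref{mth:main}(b). No result of \cite{HX} is used in the proofs.

\subsection{Organization.}
Section~\ref{sec:prelim} lists the known results that we need. Section~\ref{sec:exact} constructs the solutions and proves the decomposition of $F_n$. Section~\ref{sec:asy} finds their expansions, and Section~\ref{sec:const} evaluates the constants. Section~\ref{sec:disc} contains some closing comments.

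\section{Preliminaries}\label{sec:prelim}

As in \cite{HX,Sch}, the only fact about partitions that we use is the following identity, conjectured by Okada.

\begin{lem}[Panova {\cite[Theorem~1]{Panova}}]\label{lem:OP}
For $m\ge1$ and $n\ge0$,
$$
\frac1{n!}\sum_{|\la|=n}f_\la^2\sum_{\square\in\la}\prod_{j=1}^{m-1}(h_\square^2-j^2)
=\frac{(2m-2)!\,(2m-1)!}{(m-1)!\,m!^2}\binom nm .
$$
\end{lem}

We use the reflection and duplication formulas for $\Gamma$, and Stirling's expansion \cite[Chapter~8]{Olver}. It states that, for fixed $a$, uniformly as $s\to\infty$ in $|\arg s|\le\pi-\varepsilon$,
\begin{equation}\label{eq:stirling}
\log\Gamma(s+a)\sim\bigl(s+a-\tfrac12\bigr)\log s-s+\tfrac12\log2\pi+\sum_{j\ge1}\gamma_j(a)\,s^{-j},
\end{equation}
and it may be differentiated termwise. Euler's product for $\Gamma$ gives, for $x\ge\frac12$ and real $t$,
\begin{equation}\label{eq:cosh}
\Bigl|\frac{\Gamma(x)}{\Gamma(x+it)}\Bigr|^2=\prod_{k\ge0}\Bigl(1+\frac{t^2}{(x+k)^2}\Bigr)
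\le\prod_{k\ge0}\Bigl(1+\frac{t^2}{(k+\frac12)^2}\Bigr)=\cosh\pi t\le e^{\pi|t|}.
\end{equation}
The last tool is Laplace's method on a segment.

\begin{lem}[{\cite[Chapter~4, Section~7]{Olver}}]\label{lem:laplace}
Let $\Phi$ and $g$ be analytic near a closed segment $L$ with direction $e^{i\alpha}$. Let $z_0$ be an interior point of $L$ with $\Phi'(z_0)=0$ and $e^{2i\alpha}\Phi''(z_0)<0$, and assume that $\Re\Phi<\Re\Phi(z_0)$ on $L\setminus\{z_0\}$. Then there are constants $c_j$ such that, as $N\to+\infty$,
$$
\int_Le^{N\Phi(z)}g(z)\,dz\sim e^{N\Phi(z_0)+i\alpha}\sqrt{\frac{2\pi}{N|\Phi''(z_0)|}}\;\Bigl(g(z_0)+\sum_{j\ge1}c_jN^{-j}\Bigr).
$$
\end{lem}

\section{Exact formulas under the Plancherel measure}\label{sec:exact}

\subsection{The binomial sum.}
The next formula is due to Han and Xiong \cite{HX}, and the interpolation step in its proof is \cite[Eq.~(3.1)]{Sch}. We repeat the short argument. Define
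$$
\phi(x)=(-1)^h\,\frac{h^2}{4\pi}\,\frac{16^x\,\Gamma(x-\frac12)\,\Gamma(x+\frac12)}{x\,\Gamma(x+1)\,\Gamma(x+1-h)\,\Gamma(x+1+h)}.
$$
This function is analytic at every integer, and it vanishes at $1,\dots,h-1$. As $x\to0$, we have $x\,\Gamma(x+1-h)\to(-1)^{h-1}/(h-1)!$. Since $\Gamma(-\frac12)\Gamma(\frac12)=-2\pi$, it follows that $\phi(0)=h/2$.

\begin{prop}\label{prop:sum}
For $n\ge0$ we have $\displaystyle F_n+\frac h2=\sum_{m=0}^n(-1)^m\binom nm\phi(m)$.
\end{prop}

\begin{proof}
Interpolate the indicator function of $h^2$ at the nodes $1^2,\dots,n^2$ by Newton's formula. Its divided difference on the first $m$ nodes is $0$ if $m<h$. If $m\ge h$, it is the reciprocal of $\prod_{1\le j\le m,\,j\ne h}(h^2-j^2)=(-1)^{m-h}(m-h)!\,(m+h)!/(2h^2)$. Hook lengths lie between $1$ and $n$, so for every box
$$
\mathbf 1_{\{h_\square=h\}}=\sum_{m=h}^n\frac{(-1)^{m-h}\,2h^2}{(m-h)!\,(m+h)!}\prod_{j=1}^{m-1}(h_\square^2-j^2).
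$$
Sum over the boxes and average with Lemma~\ref{lem:OP}. By the duplication formula,
$$
\frac{(2m-2)!\,(2m-1)!}{(m-1)!\,m!^2}=\frac{16^m\,\Gamma(m-\frac12)\,\Gamma(m+\frac12)}{8\pi\,m\cdot m!},
$$
so $F_n=\sum_{m=h}^n(-1)^m\binom nm\phi(m)$. The terms with $m<h$ add up to $h/2$.
\end{proof}

\subsection{Residue sums.}
Put
$$
v(s)=\frac{\Gamma(s)^2\,\Gamma(s+h)\,\Gamma(s-h)}{16^s\,s\,\Gamma(s+\frac12)\,\Gamma(s+\frac32)},\qquad
E_n(s)=\frac{n!}{\Gamma(n+1+s)},\qquad w_n(s)=v(s)E_n(s).
$$
All poles of $v$ are integers $\le h$. It has a simple zero at $-\frac12$, double zeros at $-\frac32,-\frac52,\dots$, and no other zeros. We multiply $w_n$ by the four functions
$$
p_1(s)=\frac{\sin\pi s}{\cos^2\pi s},\qquad p_2(s)=\frac1{\cos\pi s},\qquad p_\pm(s)=e^{\pm i\pi s}.
$$
Below, $p$ denotes any linear combination of them, so that $p(s+1)=-p(s)$. Apart from integers $\le h$, the only possible poles of $pw_n$ are the points $k-\frac12$ with $k\ge0$. Define
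$$
I_n[p]=\sum_{m\in\mathbb Z}\ \Res_{s=m}\,p(s)w_n(s).
$$
The functional equation of $\Gamma$ gives
\begin{equation}\label{eq:ratio}
\frac{w_n(s-1)}{w_n(s)}=\frac{16\,(n+s)\,s\,(s^2-\frac14)}{(s-1)^3\bigl((s-1)^2-h^2\bigr)}.
\end{equation}
For fixed $n$ this is $\Oh(1/|s|)$. Hence $pw_n$ decays faster than geometrically on the circles $|s-m|=\frac14$ as $m\to-\infty$. So the series $I_n[p]$ converges absolutely, and it still does if $w_n$ is multiplied by a polynomial. By conjugation, $I_n[p_1]$ and $I_n[p_2]$ are real, and $I_n[p_-]=\overline{I_n[p_+]}$.

\begin{prop}\label{prop:split}
Let $c=(-1)^hh^2/(4\pi^2)$. For $n\ge0$,
$$
F_n+\frac h2=c\,I_n[p_1]-\frac c{2i}\,I_n[p_+]+\frac c{2i}\,I_n[p_-].
$$
\end{prop}

\begin{proof}
Applying the reflection formula to the five gamma factors of $\phi(-s)$, we get
$$
\Gamma(s)\,\phi(-s)\,E_n(s)=c\,\frac{\sin^3\pi s}{\cos^2\pi s}\,w_n(s).
$$
The residue of the left side at $s=-m$ is $(-1)^m\binom nm\phi(m)$ for $0\le m\le n$, and it is $0$ at every other integer. Now use Proposition~\ref{prop:sum} and \eqref{eq:split}.
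\end{proof}

\subsection{Linear recurrences.}

\begin{prop}\label{prop:rec}
For every $p$, the sequence $y(n)=I_n[p]$ satisfies $(\cR y)(n)=0$ for $n\ge4$. If $h=1$, it also satisfies $(\cL y)(n)=0$ for $n\ge3$.
\end{prop}

\begin{proof}
The operators act on the index $n$ by $\theta E_n(s)=-sE_n(s)$ and $\Delta E_n(s)=-sE_n(s+1)$. Put $U(s)=4(4s^2-1)w_n(s)$. Then
$$
U(s+1)=\frac{s^3(s^2-h^2)}{s+1}\,v(s)E_n(s+1),
$$
and therefore
$$
\cR w_n(s)=-(s+1)U(s+1)-sU(s),\qquad \cL w_n(s)=U(s+1)+U(s)\quad\text{if }h=1.
$$
Multiply by $p(s)=-p(s+1)$. Both right sides take the form $V(s+1)-V(s)$, where $V$ is $pw_n$ times a polynomial. So the sum of the residues over $\mathbb Z$ telescopes to $0$.
\end{proof}

\subsection{Integral representations.}
Let $\mathcal C$ be a simple path that comes from $-\infty$ along a line $\Im s=-T<0$, crosses the real axis once, at a point $\sigma>h$ that is not a pole of $p$, and returns to $-\infty$ along $\Im s=T$. Close it by the segment $\Re s=-j-\frac14$, and let the integer $j$ tend to infinity. By \eqref{eq:ratio} the integral over this segment tends to $0$, so
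\begin{equation}\label{eq:loop}
I_n[p]=\frac1{2\pi i}\int_{\mathcal C}p(s)w_n(s)\,ds-\sum_{0\le k<\sigma+1/2}\ \Res_{s=k-1/2}\,p(s)w_n(s).
\end{equation}
If $|\Im s|\ge8\sqrt n$ and $n$ is large, the modulus of \eqref{eq:ratio} is at most $(16+o(1))(n/|s|^2+1/|s|)\le\frac12$. Summing a geometric series, we bound the horizontal parts of $\mathcal C$: for large $n$,
\begin{equation}\label{eq:tail}
\int_0^\infty\bigl|(pw_n)(s_0-x)\bigr|\,dx\le2\max_{0\le x\le1}\bigl|(pw_n)(s_0-x)\bigr|
\qquad\text{if }|\Im s_0|\ge8\sqrt n.
\end{equation}

\section{The complete asymptotic expansion}\label{sec:asy}

By \eqref{eq:stirling}, uniformly for $|\arg s|\le\pi-\varepsilon$,
\begin{equation}\label{eq:vasy}
v(s)\sim2\pi\,16^{-s}\,s^{2s-4}\,e^{-2s}\Bigl(1+\sum_{j\ge1}v_j\,s^{-j}\Bigr).
\end{equation}

\subsection{The non-oscillatory solutions.}
In what follows, $w_n'$ is the derivative with respect to $s$.

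\begin{prop}\label{prop:alg}
For every integer $M\ge h+2$,
\begin{align*}
I_n[p_1]&=\frac1{\pi^2}\sum_{k=0}^M(-1)^k\,w_n'\bigl(k-\tfrac12\bigr)+\Oh(n^{-M}),\\
I_n[p_2]&=-\frac1\pi\sum_{k=0}^M(-1)^k\,w_n\bigl(k-\tfrac12\bigr)+\Oh(n^{-M}).
\end{align*}
\end{prop}

\begin{proof}
Let $p$ be $p_1$ or $p_2$, and let $s=x+it$ with $M-1\le x\le M$. On this strip $v$ is bounded, by \eqref{eq:vasy}, and $|E_n(s)|\le E_n(x)\,e^{\pi|t|/2}$, by \eqref{eq:cosh}. If $x=M$ or $|t|\ge1$, then $p(s)=\Oh(e^{-\pi|t|})$, and hence
$$
p(s)w_n(s)=\Oh\bigl(E_n(x)\,e^{-\pi|t|/2}\bigr).
$$
In \eqref{eq:loop}, take the path with corners $M\pm iT$ and let $T\to\infty$. The horizontal parts tend to $0$ by \eqref{eq:tail}. The vertical part is $\Oh(E_n(M))=\Oh(n^{-M})$.

It remains to find the residues. At $k-\frac12$, the function $p_2$ has a simple pole with residue $(-1)^k/\pi$, and $p_1=p_2'/\pi$. So $p_2w_n$ has residue $(-1)^kw_n(k-\frac12)/\pi$ there, and $p_1w_n$ has residue $-(-1)^kw_n'(k-\frac12)/\pi^2$.
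\end{proof}

\subsection{The oscillatory solutions.}

\begin{prop}\label{prop:osc}
There are constants $y_m$ such that
$$
I_n[p_+]\sim\omega\,e^{8i\sqrt n}\,n^{-7/4}\Bigl(1+\sum_{m\ge1}y_m\,n^{-m/2}\Bigr),
\qquad\omega=\frac{\sqrt\pi\,e^{8-i\pi/4}}{128}.
$$
\end{prop}

\begin{proof}
\emph{Rescaling.} Put $N=4\sqrt n$ and $s=Nz$, with $z$ in a compact subset of $\mathbb C\setminus(-\infty,0]$. Then $s/n=16z/N$. Applying \eqref{eq:stirling} at $n$ and at $n+s$, we get
$$
\log E_n(s)\sim-s\log n+s-\bigl(n+s+\tfrac12\bigr)\log\Bigl(1+\frac sn\Bigr)+\sum_{j\ge1}\gamma_j(1)\bigl(n^{-j}-(n+s)^{-j}\bigr).
$$
The right side is $-s\log n-8z^2$ plus a series in $N^{-1},N^{-2},\dots$ whose coefficients are polynomials in $z$. Together with \eqref{eq:vasy} and $16n=N^2$, this gives, uniformly in $z$,
\begin{equation}\label{eq:scaled}
e^{i\pi s}w_n(s)\sim\frac{2\pi}{N^4}\,e^{N\Phi(z)}\sum_{j\ge0}g_j(z)\,N^{-j},
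\qquad\Phi(z)=2z(\log z-1)+i\pi z,
\end{equation}
where the $g_j$ are analytic and $g_0(z)=z^{-4}e^{-8z^2}$. Since $\Phi'(z)=2\log z+i\pi$, the point $z=-i$ is a saddle point, with
$$
\Phi(-i)=2i,\qquad\Phi''(-i)=2i,\qquad g_0(-i)=e^8.
$$

\emph{The contour.} As $p_+$ is entire, \eqref{eq:loop} has no residue terms. We use the polygonal path given in the variable $z$ by
$$
-\infty-2i\ \longrightarrow\ -1-2i\ \longrightarrow\ 1\ \longrightarrow\ -1+2i\ \longrightarrow\ -\infty+2i .
$$
Let $L$ be the segment from $-1-2i$ to $1$, parametrized by $z=-i+(1+i)\tau$ with $-1\le\tau\le1$. On $L$,
$$
\frac{d}{d\tau}\Re\Phi(z)=2\log|z|-2\Bigl(\arg z+\frac\pi2\Bigr),\qquad|z|^2=1+2\tau(\tau-1),\qquad\Re z=\tau .
$$
For $\tau<0$ we have $|z|>1$ and $\arg z<-\frac\pi2$, so the derivative is positive. For $\tau>0$ we have $|z|\le1$ and $\arg z>-\frac\pi2$, so it is negative. Thus $\Re\Phi<0$ on $L$, except at $-i$, where $\Re\Phi=0$.

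Since $\Re\Phi(\bar z)=\Re\Phi(z)+2\pi\Im z$, we have $\Re\Phi<0$ on the whole mirror segment $\bar L$. So there is $\eta>0$ such that $\Re\Phi\le-\eta$ on $\bar L$ and near the two corners $-1\pm2i$. The horizontal half-lines lie at $|\Im s|=2N=8\sqrt n$. By \eqref{eq:scaled} and \eqref{eq:tail}, these half-lines and $\bar L$ contribute $\Oh(e^{-\eta N})$.

\emph{The saddle point.} On $L$ we have $|e^{N\Phi}|\le1$, so \eqref{eq:scaled} may be integrated term by term. Applying Lemma~\ref{lem:laplace} with $\alpha=\pi/4$ to each $g_j$, we obtain constants $d_j$ such that
$$
I_n[p_+]\sim\frac{N}{2\pi i}\cdot\frac{2\pi}{N^4}\cdot e^{2iN+i\pi/4}\sqrt{\frac\pi N}\;\Bigl(e^8+\sum_{j\ge1}d_jN^{-j}\Bigr).
$$
This is the claim, because $N^{-7/2}=n^{-7/4}/128$.
\end{proof}

\subsection{Proof of Theorem~\ref{mth:main}\textup{(a)}.}\label{ssec:parta}
For fixed $s$, \eqref{eq:stirling} shows that $n^sE_n(s)$ and $\psi(n+1+s)-\log n$ have asymptotic power series in $1/n$, with constant terms $1$ and $0$. Moreover,
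\begin{equation}\label{eq:wprime}
w_n'(s)=\bigl(v'(s)-v(s)\,\psi(n+1+s)\bigr)E_n(s).
\end{equation}
Recall that $v(-\frac12)=0$, while $v'(-\frac12)$ and $v(\frac12)$ are nonzero. By Proposition~\ref{prop:alg}, the sequence $c\,I_n[p_1]$ therefore has an expansion in $n^{1/2-m}$ ($m\ge0$) and $n^{1/2-m}\log n$ ($m\ge1$). Let $K_1\ne0$ and $K_2$ be its coefficients of $n^{1/2}$ and $n^{-1/2}$. Define
\begin{equation}\label{eq:defs}
S_2(n)=\frac{\pi\,I_n[p_2]}{v(\frac12)},\qquad
S_1(n)=\frac{c\,I_n[p_1]-K_2S_2(n)}{K_1},\qquad
Y(n)=\frac{I_n[p_+]}\omega,\qquad K_3=-\frac{c\,\omega}{2i}.
\end{equation}
These sequences solve the recurrences by Proposition~\ref{prop:rec}. They have the stated expansions by Propositions~\ref{prop:alg} and~\ref{prop:osc}. The decomposition \eqref{eq:main} is Proposition~\ref{prop:split}.

For uniqueness we argue as in \cite{HX}. Suppose that a linear combination of the solutions $S_1,1,S_2,Y,\bar Y$ is $o(n^{-7/4})$. The terms in $n^{1/2}$, $1$ and $n^{-1/2}$ show in turn that its first three coefficients vanish. The last two vanish because $8\sqrt n$ is dense modulo $2\pi$. Now $\cR$ has order $5$, and its leading coefficient $(n+1)^2((n+1)^2-h^2)$ is nonzero for $n\ge h$. So these five sequences are a basis of the solutions for large $n$, and two solutions with the same expansion coincide.\qed

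\section{The connection constants}\label{sec:const}

\subsection{Proof of Theorem~\ref{mth:main}\textup{(b)} and Theorem~\ref{mth:closed}.}\label{ssec:partb}
By \eqref{eq:defs},
$$
K_3=\frac{ic\,\omega}2=(-1)^h\,\frac{h^2e^{8+i\pi/4}}{1024\,\pi^{3/2}}.
$$
For the other constants we evaluate $v$ at the half-integers. The reflection formula gives
$$
\Gamma(\tfrac12+h)\,\Gamma(\tfrac12-h)=(-1)^h\pi,\qquad
\Gamma(h-\tfrac12)\,\Gamma(-h-\tfrac12)=-\frac{(-1)^h\,4\pi}{4h^2-1}.
$$
Hence, for $j\ge0$,
$$
v'\bigl(-\tfrac12\bigr)=(-1)^h\frac{128\,\pi^2}{4h^2-1},\qquad
v\bigl(j+\tfrac12\bigr)=(-1)^{h+j}\,\frac{\pi^2}2\,\beta_j,\qquad
\frac{v'}{v}\bigl(j+\tfrac12\bigr)=-\delta_j .
$$
With \eqref{eq:wprime}, Proposition~\ref{prop:alg} becomes
\begin{equation}\label{eq:closed}
c\,I_n[p_1]\sim\frac{32h^2}{(4h^2-1)\pi^2}\,E_n\bigl(-\tfrac12\bigr)
+\frac{h^2}{8\pi^2}\sum_{j\ge0}\beta_j\,E_n\bigl(j+\tfrac12\bigr)\Bigl(\psi\bigl(n+j+\tfrac32\bigr)+\delta_j\Bigr).
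\end{equation}
We have $E_n(-\frac12)=\sqrt n\,\bigl(1+\frac1{8n}+\frac1{128n^2}+\cdots\bigr)$ and $\beta_0=1$. The coefficients of $n^{1/2}$, $n^{-1/2}\log n$ and $n^{-1/2}$ in \eqref{eq:closed} therefore give
$$
K_1=\frac{32h^2}{(4h^2-1)\pi^2},\qquad K_1b_1=\frac{h^2}{8\pi^2},\qquad K_2=\frac{K_1}8+\frac{h^2\delta_0}{8\pi^2}.
$$
Finally, $\psi(1)=-\gamma$, $\psi(2)=1-\gamma$, $\psi(\frac12)=-\gamma-2\log2$ and $\psi(\frac12\pm h)=\psi(\frac12)+\sum_{j=1}^h\frac2{2j-1}$, so that
$$
\delta_0=2\gamma+12\log2+3-4\sum_{j=1}^h\frac1{2j-1}.
$$
This proves Theorem~\ref{mth:main}(b). Theorem~\ref{mth:closed} is Proposition~\ref{prop:split} combined with \eqref{eq:closed}.\qed

\medskip
As an example, take $J=2$. We have $\beta_1=\frac{4h^2-1}{1536}$ and $\delta_1=\delta_0-\frac{23}6+\frac4{4h^2-1}$. Also $E_n(\frac12)=n^{-1/2}(1-\frac3{8n}+\cdots)$ and $\psi(n+\frac32)=\log n+\frac1n+\cdots$. With $\ell_n=\log n+\delta_0$, Theorem~\ref{mth:closed} gives the explicit expansion stated in \cite{HX}:
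\begin{align*}
F_n={}&\frac{32h^2\sqrt n}{(4h^2-1)\pi^2}-\frac h2+\frac{h^2}{8\pi^2\sqrt n}\Bigl(\ell_n+\frac{32}{4h^2-1}\Bigr)\\
&+\frac{h^2}{8\pi^2n^{3/2}}\Bigl(\frac{4h^2-577}{1536}\,\ell_n+\frac{-368h^4+37144h^2+9169}{9216\,(4h^2-1)}\Bigr)\\
&+(-1)^h\,\frac{h^2e^8\cos(8\sqrt n+\frac\pi4)}{512\,\pi^{3/2}\,n^{7/4}}+\Oh(n^{-9/4}).
\end{align*}

\subsection{Formal solutions.}\label{ssec:formal}
In \cite{HX}, the expansions of $S_1,S_2,Y$ are specified as formal solutions of the recurrence, with the shapes and leading terms of Theorem~\ref{mth:main}. Our series are formal solutions, being the expansions of actual solutions. To identify the two, we check that such formal solutions are unique. For $h=1$ we have $\cR=\theta\cL$, so it is enough to consider $\cR$.

The difference of two candidates is a formal solution. If nonzero, it begins with a multiple of $y=n^\alpha$ or $y=n^\alpha\log n$ with $\alpha\le-\frac32$, or of $y=e^{8i\sqrt n}n^\kappa$ with $\kappa<-\frac74$. In the first two cases $\cR y=(4\alpha(4\alpha^2-1)+o(1))\,y$. In the third case put $\nu=4i\sqrt n$. Then $\theta y=(\nu+\kappa+8+\cdots)\,y$ and $n\Delta y=(\nu+\kappa-8+\cdots)\,y$, where the dots are series in negative powers of $\nu$. Iterating,
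$$
\Delta\theta^4y=-16\nu^2(\nu+5\kappa+29+\cdots)\,y,\qquad
16\,\theta^3y=16\nu^2\bigl(\nu+3\kappa+\tfrac{51}2+\cdots\bigr)\,y,
$$
so $\cR y=(128(4\kappa+7)+o(1))\,n\,y$. In each case the leading coefficient of $\cR y$ is nonzero, and the later terms of the difference cannot cancel it. Hence the difference is zero.

\section{Discussion}\label{sec:disc}

Each feature of the expansion can be read from $w_n$. The constant $h/2$ is the term $m=0$ of the binomial sum. The logarithms come from the double poles of $p_1$, and the leading term has none because $v(-\frac12)=0$. The oscillation comes from the saddle points $s=\pm4i\sqrt n$, where $E_n(s)$ supplies the factor $e^{-s^2/(2n)}=e^8$.

As in \cite{HX}, the estimates hold for fixed $h$, and we claim no uniformity in $h$. The results of \cite{HX} on the $\beta$-Plancherel measures and on the sum of the hook lengths are not treated here.

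\end{document}
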